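\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\CF}{\mathcal{F}}

\title{An elementary proof of effective Brauer--Siegel\\ on some curves in $Y(1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Papas's effective lower bound for the degrees of CM points on certain curves in $Y(1)^n$. In place of G-functions we use the integrality of singular moduli, which forces a conjugate of every CM point towards a prescribed boundary point. No method from transcendence theory is needed, and the resulting exponent does not depend on the curve.
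\end{abstract}

\section{Introduction}

\subsection{Lower bounds for class numbers}

Write $\cl(\delta)$ for the class number of the imaginary quadratic order of discriminant $\delta$. The basic lower bound for it dates from 1935.

\begin{theorem}[Siegel, \cite{siegel}]\label{thm:siegel}
For each $\epsilon>0$ there is a $c(\epsilon)>0$ with $\cl(\delta)\geq c(\epsilon)|\delta|^{1/2-\epsilon}$ for all $\delta$.
\end{theorem}

Siegel's argument does not compute $c(\epsilon)$. Tatuzawa \cite{tatuzawa} made it effective away from one possible exceptional field. In October 2026 OpenAI \cite{openai} ruled out Landau--Siegel zeros, which removes the exception. That proof has since been simplified by several authors, see for instance \cite{kerr,granville}.

A \emph{singular modulus} is the $j$-invariant of a CM elliptic curve, and its discriminant $\delta$ is that of the endomorphism ring. Its degree over $\Q$ is $\cl(\delta)$. Theorem \ref{thm:siegel} therefore says that singular moduli of large discriminant have large degree.

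\subsection{The main result}

Identify $Y(1)\subset X(1)$ with $\mathbb{A}^1\subset\mathbb{P}^1$ by means of $j$. A point of $Y(1)^n$ is a \textbf{CM point} if all its coordinates are singular moduli. The \textbf{special subvarieties} are the irreducible components of the loci cut out by modular equations $\Phi_N(x_i,x_k)=0$ and by equations $x_k=j_0$ with $j_0$ a singular modulus.

\begin{definition}
Let $s_0\in X(1)^n(\Qb)$. An index $k$ is a \textbf{singular coordinate} of $s_0$ if the $k$-th entry of $s_0$ is $\infty$. It is a \textbf{CM coordinate} of $s_0$ if that entry is a singular modulus.
\end{definition}

We prove the following form of \cite[Theorem 1.5]{papas}.

\begin{theorem}\label{thm:main}
Let $C\subset Y(1)^n$ be a smooth irreducible curve over $\Qb$ lying in no proper special subvariety, with closure $\bar C$ in $X(1)^n$. Suppose that $s_0\in\bar C(\Qb)\setminus Y(1)^n$ has a CM coordinate, or has two singular coordinates. Then there is an effectively computable $C_1=C_1(C,s_0)>0$ such that every CM point $s=(s_1,\ldots,s_n)$ of $C$ satisfies
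\[
[\Q(s):\Q]\geq C_1\Delta^{1/38},\qquad\text{where }\ \Delta=\max_k|\disc(\End(E_{s_k}))|.
\]
If $s_0$ has a CM coordinate, then $\Delta^{1/38}$ may be replaced by $\Delta^{1/2}/\log\Delta$.
\end{theorem}

The hypotheses are those of \cite{papas}. The exponent obtained there depends on the curve.

\subsubsection{Connection to earlier work}

Papas was motivated by the Andr\'e--Oort conjecture, where bounds of this kind are the arithmetic input to the Pila--Zannier strategy. His statement can currently be reached in three ways.
\begin{enumerate}
\item The proof in \cite{papas} constructs relations among values of G-functions. It then applies the Andr\'e--Bombieri theorem and the endomorphism estimates of Masser--W\"ustholz.
\item K\"uhne \cite{kuhne1} and Bilu--Masser--Zannier \cite{bmz} bound $\Delta$ outright, using lower bounds for linear forms in ordinary and elliptic logarithms.
\item One can use the effective form of Theorem \ref{thm:siegel}. The streamlined proofs in \cite{kerr,granville} build an auxiliary polynomial or an interpolation determinant. They combine Frobenius congruences at many primes with a zero estimate and with estimates for sums over primes.
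\end{enumerate}
The last two routes prove much more than Theorem \ref{thm:main}. All three rest on an auxiliary construction in the style of transcendence theory, together with a non-vanishing argument. The proof below needs neither, and is independent of all these results. It quotes only textbook material: Riemann--Roch, basic properties of heights, complex multiplication, and the class number formulas.

Several of its ideas are borrowed. The passage through a height bound follows \cite{papas}. Treating equal and distinct CM fields separately goes back, in the effective setting, to K\"uhne \cite{kuhne2} and Binyamini \cite{binyamini}, who use Tatuzawa's theorem. The closest work is that of Fowler \cite{fowler}. He handles equal CM fields by intersecting with modular curves, and he plays the resulting height bound against the lower bound \eqref{eq:lower} below. His argument uses the Gaudron--R\'emond isogeny estimate and a height bound of Habegger, which requires the two coordinate functions to have different degrees. The three lemmas of Section \ref{sec:lemmas} are weak forms of known results, and Proposition \ref{prop:close} adapts the familiar first step in the study of integral points on curves.

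What we add is the observation that Proposition \ref{prop:close} makes these weak lemmas sufficient. In particular it lets one write down an isogeny of small degree by hand.

\subsection{Summary}

Section \ref{sec:background} collects standard facts and states the height bound. Section \ref{sec:lemmas} proves the three lemmas. In Section \ref{sec:close} we show that some conjugate of $s$ is exponentially close, in terms of its height, to the corresponding conjugate of $s_0$. Section \ref{sec:proof} deduces the height bound, using one lemma in each of three cases. Theorem \ref{thm:main} follows in Section \ref{sec:final}.

\subsection{Notation}

We regard $\Qb$ as a subfield of $\C$, and $\sigma$ always denotes an element of $\Gal(\Qb/\Q)$. The absolute logarithmic Weil height is $h$, and $\log^+t=\log\max\{1,t\}$. For a nonzero polynomial $R$ over $\Qb$, we write $h(R)$ for the projective height of its coefficients and $\|R\|$ for the sum of their absolute values. The standard fundamental domain of $\mathrm{SL}_2(\Z)$ is $\CF$. Constants implied by $\ll$ and $O(\cdot)$ are effective and, unless otherwise stated, depend at most on $C$ and $s_0$.

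\section{Recollections on singular moduli and heights}\label{sec:background}

\subsection{Singular moduli}

We use the following facts from \cite[\S\S7, 11, 13]{cox}. The singular moduli of discriminant $\delta$ are algebraic integers, and they form one Galois orbit of size $\cl(\delta)$. They are the numbers $j(\tau)$ with
\begin{equation}\label{eq:tau}
\tau=\frac{-b+\sqrt{\delta}}{2a},\qquad \im\tau=\frac{|\delta|^{1/2}}{2a},
\end{equation}
where $aU^2+bU+c\in\Z[U]$ is primitive of discriminant $\delta$ and $a>0$. Write $\delta=f^2D$ with $D$ fundamental. The class number formula for orders \cite[Theorem 7.24]{cox} gives $\cl(\delta)\geq\cl(D)\varphi(f)/3$. Since $\varphi(f)\geq\sqrt{f/2}$, we get
\begin{equation}\label{eq:conductor}
\cl(D)\ll\cl(\delta),\qquad f\ll\cl(\delta)^2.
\end{equation}

The polynomial $\Phi_N\in\Z[U,V]$ has degree $\psi(N)\leq N^2$ in each variable. We have $\Phi_N(U,j(\tau))=\prod_\Lambda(U-j(\Lambda))$, where $\Lambda$ runs over the sublattices of $\Z+\Z\tau$ with cyclic quotient of order $N$. Moreover $\Phi_N(j(\tau),j(\gamma\tau))=0$ whenever $\gamma$ is a primitive integer matrix of determinant $N$.

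The $q$-expansion of $j$ shows that
\begin{equation}\label{eq:j}
\log^+|j(\tau)|=2\pi\im\tau+O(1)\qquad(\tau\in\CF).
\end{equation}
A singular modulus $z$ of discriminant $\delta$ has a conjugate with $a=1$ in \eqref{eq:tau}. That conjugate alone contributes $(\pi|\delta|^{1/2}+O(1))/\cl(\delta)$ to $h(z)$. This gives the well-known bound (compare \cite[Proposition 4.1]{bhk})
\begin{equation}\label{eq:lower}
|\delta|^{1/2}\ll\cl(\delta)\,(1+h(z)).
\end{equation}

\subsection{The setting}

Let $C$ and $s_0$ be as in Theorem \ref{thm:main}. Let $\tilde C\supset C$ be the normalization of $\bar C$, and fix $P\in\tilde C$ above $s_0$. Denote the coordinate functions by $x_1,\ldots,x_n$. If some $x_k$ is constant, its value is not a singular modulus, so $C$ has no CM points. We may thus assume that every $x_k$ is non-constant.

After renumbering, $x_1(P)=\infty$ and one of the following holds:
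\begin{enumerate}
\item[(I)] $x_2(P)=j_0$ is a singular modulus. We then put $u_2=1/(x_2-j_0)$.
\item[(II)] $x_2(P)=\infty$. We then put $u_2=x_2$.
\end{enumerate}
We choose (I) whenever $s_0$ has a CM coordinate. In both cases we put $u_1=x_1$, so that $u_1$ and $u_2$ each have a pole at $P$.

\subsection{Height bounds}

For a CM point $s\in C(\Qb)$, let $\delta_k=f_k^2D_k$ be the discriminant of $s_k$, with $D_k$ fundamental. Set
\[
d=[\Q(s):\Q],\qquad \Delta=\max_k|\delta_k|,\qquad H=1+\max_kh(s_k).
\]
Since $\cl(\delta_k)\leq d$, the bound \eqref{eq:lower} gives
\begin{equation}\label{eq:DdH}
\Delta^{1/2}\ll dH.
\end{equation}
It therefore suffices to bound $H$.

\begin{theorem}\label{thm:height}
Every CM point of $C$ satisfies $H\ll d^{18}$. In case \emph{(I)} it also satisfies $H\ll\log\Delta$.
\end{theorem}

We need two standard facts about heights. First, a root $\alpha$ of a nonzero $R\in\Qb[U]$ satisfies
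\begin{equation}\label{eq:root}
h(\alpha)\leq h(R)+\log2,
\end{equation}
by Cauchy's bound at each place and the product formula. Second, if $v\in\Qb(\tilde C)$ is non-constant and finite at $s$, then
\begin{equation}\label{eq:compare}
H\ll_v 1+h(v(s)).
\end{equation}
Indeed, let $G_k(x_k,v)=0$ be an irreducible relation. As $v$ is non-constant, $G_k(U,v(s))$ is not the zero polynomial. It has height $\ll_v1+h(v(s))$ and vanishes at $s_k$, so \eqref{eq:root} applies.

\section{Three classical estimates}\label{sec:lemmas}

The first lemma is Liouville's inequality. See \cite{bfz} for a uniform version.

\begin{lemma}\label{lem:liouville}
Fix a singular modulus $j_0$. Every singular modulus $z\neq j_0$ of discriminant $\delta$ satisfies $|z-j_0|\gg_{j_0}|\delta|^{-3/2}$.
\end{lemma}

\begin{proof}
We may assume that $|z-j_0|$ is small. Write $j_0=j(\tau_0)$. The function $j-j_0$ vanishes to order at most $3$ at $\tau_0$, so $z=j(\tau)$ with
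\[
0<|\tau-\tau_0|\ll|z-j_0|^{1/3},\qquad |\tau-\tau_0|\leq\tfrac12\im\tau_0.
\]
With $a,b,c$ as in \eqref{eq:tau}, we have $a\ll|\delta|^{1/2}$. The number
\[
a\tau_0^2+b\tau_0+c=a(\tau_0-\tau)(\tau_0-\bar\tau)
\]
is a nonzero element of $\Z+\Z\tau_0+\Z\tau_0^2$. This is a fixed lattice in $\C$, because $\tau_0$ is imaginary quadratic. Hence $1\ll|\delta|^{1/2}|\tau-\tau_0|$.
\end{proof}

The second is a weak form of Landau's theorem on pairs of real characters, see \cite{landau} and \cite[Ch.~14]{davenport}. This form needs no information about zeros.

\begin{lemma}\label{lem:landau}
Let $D_1\neq D_2$ be negative fundamental discriminants and put $\ell=\log(D_1D_2)$. Then $|D_i|^{1/2}\ll\ell^3\cl(D_i)$ for at least one $i\in\{1,2\}$.
\end{lemma}

\begin{proof}
Let $\chi_i=(D_i/\cdot)$. The characters $\chi_1,\chi_2,\chi_1\chi_2$ are non-principal, of modulus at most $D_1D_2$. For each of them, splitting the Dirichlet series at $D_1D_2$ and summing the tail by parts gives $|L(t,\chi)|\ll\ell$ and $|L'(t,\chi)|\ll\ell^2$ for real $t\geq1$. For $t>1$ the Euler products give
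\[
\zeta(t)L(t,\chi_1)L(t,\chi_2)L(t,\chi_1\chi_2)
=\exp\sum_{p}\sum_{m\geq1}\frac{(1+\chi_1(p^m))(1+\chi_2(p^m))}{mp^{mt}}\geq1.
\]
Let $\mu=\max_iL(1,\chi_i)$, so that $0<\mu\ll\ell$, and take $t=1+\mu/\ell^2$. Then $\zeta(t)\ll\ell^2/\mu$, and $L(t,\chi_i)\ll\mu$ by the mean value theorem. Thus $1\ll(\ell^2/\mu)\cdot\mu^2\cdot\ell=\mu\ell^3$. Dirichlet's class number formula \cite[Ch.~6]{davenport} gives $\pi\cl(D_i)\geq|D_i|^{1/2}L(1,\chi_i)$, and the lemma follows.
\end{proof}

The third is a crude arithmetic B\'ezout inequality. Sharp bounds for the coefficients of $\Phi_N$ are due to Cohen \cite{cohen}, but a trivial one is enough here.

\begin{lemma}\label{lem:bezout}
If $s\in C(\Qb)$ and $\Phi_N(s_1,s_2)=0$, then $h(s_1)\ll N^3$.
\end{lemma}

\begin{proof}
Let $|y|=1$ and write $y=j(\tau)$ with $\tau\in\CF$, so that $\im\tau\ll1$ by \eqref{eq:j}. A sublattice of index $N$ in $\Z+\Z\tau$ has the form $\omega(\Z+\Z\tau')$ with $\tau'\in\CF$. Here $|\omega|\geq1$, since $\omega$ is a nonzero vector of $\Z+\Z\tau$. Comparing covolumes gives $|\omega|^2\im\tau'=N\im\tau$, so $\log^+|j(\tau')|\ll N$. Hence $|\Phi_N(x,y)|\leq e^{O(N^3)}$ for $|x|=|y|=1$, and Cauchy's inequalities give $\log\|\Phi_N\|\ll N^3$.

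Fix an irreducible $F\in\Qb[U,V]$ with algebraic integer coefficients such that $F(x_1,x_2)=0$. It involves $V$, since $x_1$ is non-constant. It does not divide $\Phi_N$, since $C$ lies in no proper special subvariety. So $R=\Res_V(F,\Phi_N)$ is a nonzero polynomial in $U$ that vanishes at $s_1$. Its coefficients are algebraic integers, and Sylvester's determinant gives
\[
\|\sigma R\|\leq\|\sigma F\|^{\psi(N)}\,\|\Phi_N\|^{\deg_VF}\qquad\text{for all }\sigma.
\]
Therefore $h(R)\ll N^3$, and we conclude by \eqref{eq:root}.
\end{proof}

\section{Archimedean proximity at CM points}\label{sec:close}

The following proposition takes the place of the G-functions method. Its point is that a single $\sigma$ serves for both $u_1$ and $u_2$.

\begin{prop}\label{prop:close}
Let $s\in C(\Qb)$ be a CM point, with $s_2\neq j_0$ in case \emph{(I)}. Then there is a $\sigma$ such that
\[
H\ll1+\log^+|\sigma(u_i(s))|\qquad\text{for both }i=1,2.
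\]
\end{prop}

\begin{proof}
By Riemann--Roch there is a non-constant $g\in\Qb(\tilde C)$ whose only pole is $P$. We fix it independently of $s$. Since $P$ is a pole of $u_i$, the function $g$ is regular wherever $u_i$ is. So $g$ is integral over $\Qb[u_i]$, and there are relations
\begin{equation}\label{eq:monic}
g^{m_i}+A_{i,1}(u_i)g^{m_i-1}+\cdots+A_{i,m_i}(u_i)=0\qquad(i=1,2)
\end{equation}
with $A_{i,r}\in\Qb[U]$. After multiplying $g$ by a positive integer, we may assume that the $A_{i,r}$ have algebraic integer coefficients.

Now $u_1(s)=s_1$ is an algebraic integer, so by \eqref{eq:monic} the same is true of $g(s)$. Its height is therefore the average of $\log^+|\cdot|$ over its conjugates. Choose $\sigma$ with $h(g(s))\leq\log^+|\sigma(g(s))|$. Then \eqref{eq:compare} gives
\[
H\ll1+\log^+|\sigma(g(s))|.
\]
Finally, evaluate \eqref{eq:monic} at $s$ and apply $\sigma$. The $A_{i,r}$ have only finitely many conjugates, so Cauchy's bound for the roots of a monic polynomial gives $\log^+|\sigma(g(s))|\ll1+\log^+|\sigma(u_i(s))|$ for $i=1,2$.
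\end{proof}

\section{Proof of the height bound}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
\textbf{Case (I): a CM coordinate.} If $s_2=j_0$, then $H\ll1$ by \eqref{eq:compare} with $v=x_2$. Otherwise take $\sigma$ from Proposition \ref{prop:close}. Applying Lemma \ref{lem:liouville} to $\sigma j_0$, which is one of finitely many singular moduli, we get
\[
H\ll1+\log^+\frac{1}{|\sigma s_2-\sigma j_0|}\ll\log\Delta.
\]

\textbf{Case (II): two singular coordinates.} Take $\sigma$ from Proposition \ref{prop:close}. For $i=1,2$ write
\[
\sigma s_i=j(\tau_i),\qquad\tau_i=\frac{-b_i+f_i\sqrt{D_i}}{2a_i}\in\CF,
\]
as in \eqref{eq:tau}. The proposition, \eqref{eq:j} and \eqref{eq:DdH} give
\[
H\ll\im\tau_i=\frac{f_i|D_i|^{1/2}}{2a_i}\ll\frac{dH}{a_i}.
\]
Together with \eqref{eq:conductor}, this shows that for both $i$
\begin{equation}\label{eq:small}
a_i\ll d,\qquad f_i\ll d^2,\qquad\cl(D_i)\ll d,\qquad H\ll d^2|D_i|^{1/2}.
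\end{equation}

If $D_1\neq D_2$, then Lemma \ref{lem:landau} and \eqref{eq:small} give $H\ll d^3(\log\Delta)^3$.

If $D_1=D_2$, then $f_2(2a_1\tau_1+b_1)=f_1(2a_2\tau_2+b_2)$. In other words,
\[
\tau_2=\gamma\tau_1,\qquad\gamma=\begin{pmatrix}2a_1f_2&f_2b_1-f_1b_2\\0&2a_2f_1\end{pmatrix}.
\]
Dividing $\gamma$ by the greatest common divisor of its entries, we find that $\Phi_N(\sigma s_1,\sigma s_2)=0$ for some $N\leq4a_1a_2f_1f_2\ll d^6$. As $\Phi_N$ has rational coefficients, also $\Phi_N(s_1,s_2)=0$. By \eqref{eq:compare} with $v=x_1$ and Lemma \ref{lem:bezout}, we get $H\ll N^3\ll d^{18}$.

\textbf{Conclusion.} In every case either $H\ll d^{18}$ or $H\ll d^3(\log\Delta)^3$. By \eqref{eq:DdH} we have $(\log\Delta)^3\ll(dH)^{1/2}$, so the second alternative gives $H\ll d^7$.
\end{proof}

\section{Effective Brauer--Siegel}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
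By \eqref{eq:DdH} and Theorem \ref{thm:height} we have $\Delta^{1/2}\ll dH\ll d^{19}$, that is, $d\gg\Delta^{1/38}$. If $s_0$ has a CM coordinate, the same two results give $\Delta^{1/2}\ll d\log\Delta$.
\end{proof}

\begin{remark}
The constant $C_1$ can be traced through the proof. Apart from absolute constants, it depends only on the following data:
\begin{enumerate}
\item the polynomial $F$, the relations $G_k$ for $v\in\{x_1,x_2,g\}$, and the relations \eqref{eq:monic};
\item in case \emph{(I)}, the number $j_0$ and the local behaviour of $j$ at one preimage of each of its conjugates.
\end{enumerate}
The function $g$ can be computed from equations for $C$, see for example \cite{hess}, and the polynomials in the first item then come from elimination. The second item is controlled by the $q$-expansion of $j$. We have made no attempt to optimize the exponent $1/38$.
\end{remark}

\begin{thebibliography}{BMZ13}

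\bibitem[BFZ20]{bfz} Yu.~Bilu, B.~Faye and H.~Zhu, Separating singular moduli and the primitive element problem, \emph{Q. J. Math.} 71 (2020).

\bibitem[BHK20]{bhk} Yu.~Bilu, P.~Habegger and L.~K\"uhne, No singular modulus is a unit, \emph{Int. Math. Res. Not.} (2020); arXiv:1805.07167.

\bibitem[BMZ13]{bmz} Yu.~Bilu, D.~Masser and U.~Zannier, An effective ``theorem of Andr\'e'' for CM-points on a plane curve, \emph{Math. Proc. Cambridge Philos. Soc.} 154 (2013), 145--152.

\bibitem[Bin18]{binyamini} G.~Binyamini, Some effective estimates for Andr\'e--Oort in $Y(1)^n$, with an appendix by E.~Kowalski, arXiv:1809.05302.

\bibitem[Coh84]{cohen} P.~Cohen, On the coefficients of the transformation polynomials for the elliptic modular function, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 389--402.

\bibitem[Cox89]{cox} D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem[Dav80]{davenport} H.~Davenport, \emph{Multiplicative number theory}, 2nd ed., Springer, 1980.

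\bibitem[Fow26]{fowler} G.~Fowler, Andr\'e's theorem and weakly bounded height, arXiv:2606.29369.

\bibitem[Gra26]{granville} A.~Granville, Consequences of ``No Siegel zeros'', arXiv:2611.40179.

\bibitem[Hes02]{hess} F.~Hess, Computing Riemann--Roch spaces in algebraic function fields and related topics, \emph{J. Symbolic Comput.} 33 (2002), 425--445.

\bibitem[Ker26]{kerr} B.~Kerr, A simpler proof that there are no Landau--Siegel zeros, arXiv:2610.21099.

\bibitem[K\"uh12]{kuhne1} L.~K\"uhne, An effective result of Andr\'e--Oort type, \emph{Ann. of Math.} 176 (2012), 651--671.

\bibitem[K\"uh13]{kuhne2} L.~K\"uhne, An effective result of Andr\'e--Oort type II, \emph{Acta Arith.} 161 (2013), 1--19.

\bibitem[Lan18]{landau} E.~Landau, \"Uber die Klassenzahl imagin\"ar-quadratischer Zahlk\"orper, \emph{G\"ottinger Nachr.} (1918), 285--295.

\bibitem[OAI26]{openai} OpenAI, Uniform exclusion of Landau--Siegel zeros, preprint, 1 October 2026, \url{github.com/openai/math}.

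\bibitem[Pap23]{papas} G.~Papas, Effective Brauer--Siegel on some curves in $Y(1)^n$, first posted on arXiv in October 2023.

\bibitem[Sie35]{siegel} C.~L.~Siegel, \"Uber die Classenzahl quadratischer Zahlk\"orper, \emph{Acta Arith.} 1 (1935), 83--86.

\bibitem[Tat51]{tatuzawa} T.~Tatuzawa, On a theorem of Siegel, \emph{Jap. J. Math.} 21 (1951), 163--178.

\end{thebibliography}

\end{document}
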